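\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\textsc{A twisted Kummer sequence and the splitting of the $K$-theory localization sequence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -}
\begin{small}
Let $F$ be a number field and $p$ a prime, with $F$ nonexceptional if $p=2$. Caputo identified the obstructions to splitting the localization sequence for $K_{2i}(F)_p$ with coinvariants of twisted class groups. We give a short proof of his theorem. The sheaf $\mu_{p^n}^{\otimes(i+1)}$ is the kernel of an explicit endomorphism of a Weil restriction of $\Gm$, and the obstruction is the cokernel of the same endomorphism on a class group. We also show by an example that, for $p=2$, the identification can fail for small $n$.
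\end{small}

\section{Introduction and notation}

We fix a prime $p$, an integer $i\geq1$ and a number field $F$. For an abelian group $A$, we write $A_p$ for its $p$-primary subgroup and $A[p^n]$ for the kernel of $p^n$. Let $S$ be the set of places of $F$ dividing $p\infty$. For $v\notin S$, let $k_v$ be the residue field and put
$$n_v=\ord_p(|k_v|^i-1).$$
The work of Quillen and Soul\'e (\cite{We2}, Theorem V.6.8) provides an exact sequence
\begin{equation}\label{K}
0\longrightarrow K_{2i}(\OO_F)_p\longrightarrow K_{2i}(F)_p\longrightarrow\bigoplus_{v\notin S}K_{2i-1}(k_v)_p\longrightarrow0
\end{equation}
in which the summand indexed by $v$ is cyclic of order $p^{n_v}$.

After earlier work of Banaszak \cite{Ba1}, Caputo \cite{Ca} determined when (\ref{K}) splits. His hypothesis, which we keep throughout, is that
\begin{center}
\emph{$p$ is odd or $F$ is nonexceptional.}
\end{center}
The second condition means that $\Gal(F(\mu_{2^\infty})/F)$ is torsion-free, and it forces $F$ to be totally imaginary. For $n\geq0$, let $F_n$ be the extension of $F$ cut out by the Galois action on $\mu_{p^n}^{\otimes i}$, let $\Gamma_n=\Gal(F_n/F)$, and let $Cl_n$ be the class group of $\OO_{F_n}[\frac1p]$. Put
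$$C_n=\left(Cl_n\otimes\mu_{p^n}^{\otimes i}\right)_{\Gamma_n}.$$
Caputo's theorem (\cite{Ca}, Theorem 1, restated as Theorem \ref{main} below) says that (\ref{K}) splits exactly when all the $C_n$ vanish. It also identifies $C_n$ with the $n$-th obstruction group $\Omega_n$ (Notation \ref{omega}), for every $n$ if $p$ is odd and for large $n$ if $p=2$.

The proof in \cite{Ca} starts from the Tate--Keune--Weibel exact sequence over $F_n$, compares several boundary maps by cocycle calculations, and descends to $F$ by corestriction. For $p=2$ it needs a further argument in the cyclotomic tower and an induction on $n$. There is also a route through global duality (compare \cite{CM}, \S5, and \cite{Ba2}, \S3). It combines a Hasse principle, Poitou--Tate duality, the vanishing of the cohomology of $\Gamma_n$, and Artin reciprocity.

Our proof replaces these steps by one exact sequence over $\OO_F[\frac1p]$. Let $P$ be the Weil restriction of $\Gm$ from $\OO_{F_n}[\frac1p]$, localized at $p$. For a generator $\sigma$ of $\Gamma_n$ and a suitable integer $a$, we have
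$$0\longrightarrow\mu_{p^n}^{\otimes(i+1)}\longrightarrow P\xrightarrow{\ a\sigma-1\ }P\longrightarrow0.$$
Hilbert's Theorem 90 then shows that $\Omega_n$ is the cokernel of $a\sigma-1$ on $(Cl_n)_p$, which is $C_n$. This computation involves no descent, duality or reciprocity law. For $p=2$ the integer $a$ may not exist for a few small $n$. But these $n$ never occur among the $n_v$, so they play no part in the splitting problem, and one argument gives the criterion for all $p$.

The ingredients have precedents. When $F_n=F$, the computation is Tate's use of the Kummer sequence (\cite{Ta}, \S6). Resolving a finite Galois module by tori is a method of Colliot-Th\'el\`ene and Sansuc \cite{CS}. Isogenies of tori, including Weil restrictions of $\Gm$, were used by Kida \cite{Ki} and Suwa \cite{Su} to do Kummer theory without roots of unity. The existence of $a$ is an explicit form of the cohomological triviality of $\mu_{p^n}^{\otimes i}$ used in \cite{We1}, Lemma 3.2, and in \cite{Ca} (see also \cite{Ka}). We have not found these tori applied to the present problem.

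Section \ref{coh} contains the standard reduction to Galois cohomology, and Section \ref{mr} the proof of the theorem. In Section \ref{ex} we answer negatively the question, raised in \cite{Ca}, whether $\Omega_n\cong C_n$ for all $n$ when $p=2$.

\section{The localization sequence in Galois cohomology}\label{coh}

The reductions in this section follow the ideas of \cite{Ba1}, \cite{Ba2} and \cite{Ca}. Galois cohomology is continuous cohomology as in \cite{Ta}.

\begin{notation}
For a finite set of places $T\supseteq S$, let $\OO_F^T$ be the ring of $T$-integers and $G_T$ the Galois group of the maximal extension of $F$ unramified outside $T$. Put
$$K_T=K_{2i}(\OO_F^T)_p,\qquad H_T=H^2(G_T,\Z_p(i+1)),\qquad H=H^2(F,\Z_p(i+1)).$$
\end{notation}

We quote two classical facts. The first defines the sequences that the theorem is about.

\medskip\noindent
\textbf{(A)} (\cite{So}, \S III; \cite{Ta}, \S2; \cite{Ba1}, \S I; \cite{RW2}, \S4.) The groups $K_T$ and $H_T$ are finite $p$-groups, and there are exact sequences
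$$0\to K_S\to K_T\to\bigoplus_{v\in T\smallsetminus S}K_{2i-1}(k_v)_p\to0,$$
$$0\to H_S\to H_T\to\bigoplus_{v\in T\smallsetminus S}H^1(k_v,\Z_p(i))\to0.$$
In both, the summand indexed by $v$ is cyclic of order $p^{n_v}$. The direct limit over $T$ of the first is (\ref{K}), and that of the second is
\begin{equation}\label{H}
0\longrightarrow H_S\longrightarrow H_p\longrightarrow\bigoplus_{v\notin S}H^1(k_v,\Z_p(i))\longrightarrow0,
\end{equation}
where $H_p$ is the $p$-primary subgroup of $H$.

\medskip\noindent
\textbf{(B)} There are homomorphisms $ch:K_T\to H_T$, natural in $T$, which map $K_T[p^n]$ onto $H_T[p^n]$ for every $n$.

For odd $p$, Dwyer and Friedlander show that $K_{2i}^{\acute et}(\OO_F^T)\cong H_T$ and that
$$K_{2i+1}(\OO_F^T;\Z/p^n)\longrightarrow K_{2i+1}^{\acute et}(\OO_F^T;\Z/p^n)$$
is surjective (\cite{DF}, Remark 8.8 and Theorem 8.5). The Bockstein maps send these two groups onto $K_T[p^n]$ and $H_T[p^n]$, which gives (B). For $p=2$ and $F$ totally imaginary, $ch$ is an isomorphism (\cite{RW1}; \cite{We2}, Theorem VI.8.2). The Rost--Voevodsky theorem makes it an isomorphism for odd $p$ too, but we shall not need this.

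\begin{prop}\label{compare}
The sequence (\ref{K}) splits if and only if (\ref{H}) splits.
\end{prop}
\begin{proof}
A section over a direct sum is a family of sections over the summands, so it suffices to compare the two sequences of (A) for $T=S\cup\{v\}$. The map $ch$ induces a surjection $K_T/K_S\to H_T/H_S$. This is an isomorphism, since both groups are cyclic of order $q=p^{n_v}$. The first sequence splits if and only if $K_T[q]$ maps onto this cyclic group, and the second if and only if $H_T[q]$ does. By (B) the two images are equal.
\end{proof}

\begin{notation}\label{omega}
For $n\geq0$, put $\Omega_n=(H_S\cap p^nH_p)/p^nH_S$. This is the group $\Omega^{(p)}_{i,n}$ of \cite{Ca}, where $F_n$ and $\Gamma_n$ are written $F_{i,n}$ and $\Gamma_{i,n}$.
\end{notation}

\begin{lemma}\label{lift}
If (\ref{H}) splits, then $\Omega_n=0$ for all $n$. If $\Omega_{n_v}=0$ for all $v\notin S$, then (\ref{H}) splits.
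\end{lemma}
\begin{proof}
For the first assertion, apply a retraction $H_p\to H_S$. For the second, lift a generator of the summand indexed by $v$ to $x\in H_p$. Then $p^{n_v}x$ lies in $H_S\cap p^{n_v}H_p$, so it equals $p^{n_v}y$ for some $y\in H_S$. The lift $x-y$ is killed by $p^{n_v}$ and defines a section over that summand.
\end{proof}

Put $X=\Spec\OO_F[\frac1p]$. We regard finite $p$-primary $G_S$-modules as \'etale sheaves on $X$. This does not change their cohomology (\cite{Mi2}, Proposition II.2.9).

\begin{lemma}\label{kernel}
For every $n$ we have
$$\Omega_n\cong\ker\left(H^2(X,\mu_{p^n}^{\otimes(i+1)})\longrightarrow H^2(F,\mu_{p^n}^{\otimes(i+1)})\right).$$
\end{lemma}
\begin{proof}
Multiplication by $p^n$ on $\Z_p(i+1)$ gives compatible injections
$$H_S/p^n\hookrightarrow H^2(G_S,\mu_{p^n}^{\otimes(i+1)}),\qquad H/p^n\hookrightarrow H^2(F,\mu_{p^n}^{\otimes(i+1)}).$$
The first is bijective, because $\mathrm{cd}_p\,G_S\leq2$ (\cite{NSW}, (8.3.18)) and hence $H^3(G_S,\Z_p(i+1))=0$. So the kernel in the statement is $(H_S\cap p^nH)/p^nH_S$. Finally, if $x\in H$ and $p^nx\in H_S$, then $x\in H_p$.
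\end{proof}

\section{Main result}\label{mr}

\begin{notation}
Let $G_F$ be the absolute Galois group of $F$ and let $\chi:G_F\to\Z_p^\times$ be the $i$-th power of the cyclotomic character. Its image is open. It is also procyclic: for odd $p$ so is $\Z_p^\times$, and for $p=2$ the image of the cyclotomic character does not contain $-1$, so it embeds in $\Z_2^\times/\{\pm1\}\cong\Z_2$. Fix a topological generator $u$ of $\chi(G_F)$. Then $\chi$ identifies $\Gamma_n$ with the subgroup of $(\Z/p^n)^\times$ generated by $u$.
\end{notation}

\begin{definition}
An integer $n\geq1$ is a \emph{jump} if $F_{n+1}\neq F_n$, that is, if $\ord_p(\chi(h)-1)=n$ for some $h\in G_F$.
\end{definition}

\begin{lemma}\label{jump}
\begin{enumerate}
\item[(i)] Every large $n$ is a jump, and so is every nonzero $n_v$.
\item[(ii)] Let $n\geq1$ and $d=[F_n:F]$. If $n$ is a jump or $p$ is odd, there is an integer $a\equiv u\pmod{p^n}$ with $\ord_p(a^d-1)=n$.
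\end{enumerate}
\end{lemma}
\begin{proof}
(i) The image of $\chi$ contains $1+p^n$ for large $n$, being open. It contains $|k_v|^i$, the value at a Frobenius element.

(ii) Take $a\equiv u\pmod{p^{n+1}}$. Its order modulo $p^n$ is $d$. If $n$ is a jump, its order modulo $p^{n+1}$ is larger, and we are done. Otherwise $p$ is odd, and the subgroup $\langle a\rangle$ of $(\Z/p^{n+1})^\times$ has order $d$ and meets trivially the kernel of reduction modulo $p^n$. That kernel is the only subgroup of order $p$, so $p\nmid d$. Hence
$$(a+p^n)^d\equiv1+da^{d-1}p^n\not\equiv1\pmod{p^{n+1}},$$
and $a+p^n$ has the required property.
\end{proof}

The next lemma computes a kernel like that of Lemma \ref{kernel} from any Kummer-type sequence.

\begin{lemma}\label{h90}
Let $\pi:Y\to X$ be finite \'etale and put $P=\pi_*\Gm\otimes\Z_{(p)}$. An exact sequence of \'etale sheaves $0\to M\to P\xrightarrow{\phi}P\to0$ on $X$ induces an isomorphism
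$$\Pic(Y)_p/\phi\Pic(Y)_p\cong\ker\left(H^2(X,M)\to H^2(F,M)\right).$$
\end{lemma}
\begin{proof}
Let $Y_F$ be the generic fibre of $Y$, the spectrum of a product of number fields. Since $\pi_*$ is exact and cohomology commutes with filtered direct limits, we have
$$H^j(X,P)=H^j(Y,\Gm)\otimes\Z_{(p)},\qquad H^j(F,P)=H^j(Y_F,\Gm)\otimes\Z_{(p)}.$$
In particular $H^1(X,P)=\Pic(Y)_p$, and $H^1(F,P)=0$ by Hilbert's Theorem 90. Writing $\Br$ for $H^2(-,\Gm)$, we obtain a commutative diagram with exact rows
$$
\begin{CD}
\Pic(Y)_p@>\phi>>\Pic(Y)_p@>>>H^2(X,M)@>>>\Br(Y)_p\\
@.@.@VVV@VVV\\
@.0@>>>H^2(F,M)@>>>\Br(Y_F)_p.
\end{CD}
$$
The right vertical map is injective, because the Brauer group of a regular integral noetherian scheme embeds in that of its function field (\cite{Mi1}, Example III.2.22). So the two maps leaving $H^2(X,M)$ have the same kernel.
\end{proof}

We now construct the sequence to which the lemma will be applied. Let $n\geq1$ be a jump, or be arbitrary if $p$ is odd, and take $d$ and $a$ as in Lemma \ref{jump}. The cover $\pi:Y=\Spec\OO_{F_n}[\frac1p]\to X$ is \'etale and Galois with group $\Gamma_n$. Thus $\Z_{(p)}[\Gamma_n]$ acts on $P=\pi_*\Gm\otimes\Z_{(p)}$, inducing the usual action on $\Pic(Y)_p=(Cl_n)_p$. Let $\sigma$ be the generator of $\Gamma_n$ which acts on $\mu_{p^n}^{\otimes i}$ as multiplication by $a$, and put $\phi=a\sigma-1$. Then
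\begin{equation}\label{div}
\phi\cdot\left(1+a\sigma+\dots+(a\sigma)^{d-1}\right)=a^d-1\in p^n\Z_{(p)}^\times.
\end{equation}

\begin{prop}\label{kummer}
There is an exact sequence of \'etale sheaves on $X$
$$0\longrightarrow\mu_{p^n}^{\otimes(i+1)}\longrightarrow P\stackrel{\phi}{\longrightarrow}P\longrightarrow0.$$
\end{prop}
\begin{proof}
By the ordinary Kummer sequence, $p^n$ is surjective on $P$ with kernel $\pi_*\mu_{p^n}$. By (\ref{div}), $\phi$ is therefore surjective and $\ker\phi\subseteq\pi_*\mu_{p^n}$.

The sheaf $\pi_*\mu_{p^n}$ is locally constant and corresponds to the Galois module $\mu_{p^n}(F_n\otimes_F\overline F)$. Sending $x\otimes y$ to the function $\gamma\mapsto\gamma(x)y$ identifies this module with the group of maps $f:\Gamma_n\to\mu_{p^n}$. The element $\sigma$ acts through the first factor and $h\in G_F$ through the second, so that
$$(\sigma f)(\gamma)=f(\gamma\sigma),\qquad(hf)(\gamma)=h\left(f(h^{-1}\gamma)\right).$$
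Hence $f\in\ker\phi$ if and only if $f(\sigma^{-j})=f(1)^{a^j}$ for all $j\geq0$. As $a^d\equiv1\pmod{p^n}$, the value $f(1)$ is arbitrary, and $f\mapsto f(1)$ is a group isomorphism $\ker\phi\to\mu_{p^n}$. If $h$ restricts to $\sigma^j$ on $F_n$, then
$$(hf)(1)=h(f(\sigma^{-j}))=h(f(1))^{a^j}=h(f(1))^{\chi(h)}.$$
So $\ker\phi$ is $\mu_{p^n}$ twisted by $\chi$, which is $\mu_{p^n}^{\otimes(i+1)}$.
\end{proof}

\begin{teo}[Caputo]\label{main}
Let $F$ be a number field and $i\geq1$. Assume that $p$ is odd or $F$ is nonexceptional.
\begin{itemize}
\item There is an isomorphism
$$\Omega_n\cong C_n=\left(Cl_n\otimes\mu_{p^n}^{\otimes i}\right)_{\Gamma_n}$$
for every $n\geq0$ if $p$ is odd. If $p=2$, there is one for every jump $n$, and in particular for every large $n$.
\item The sequence (\ref{K}) splits if and only if (\ref{H}) splits, if and only if $C_n=0$ for every $n\geq0$.
\end{itemize}
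\end{teo}
\begin{proof}
We have $\Omega_0=C_0=0$. Let $n\geq1$, and assume that $p$ is odd or $n$ is a jump. Lemma \ref{kernel}, Lemma \ref{h90} and Proposition \ref{kummer} give
$$\Omega_n\cong(Cl_n)_p/\phi(Cl_n)_p=Cl_n/(p^n,a\sigma-1)Cl_n,$$
where the equality holds by (\ref{div}). A generator of $\mu_{p^n}^{\otimes i}$ identifies $Cl_n\otimes\mu_{p^n}^{\otimes i}$ with $Cl_n/p^n$, and turns the diagonal action of $\sigma$ into $a\sigma$. So the group on the right is $C_n$. This proves the first statement.

For the second, it is enough by Proposition \ref{compare} to consider (\ref{H}). Suppose that all the $C_n$ vanish. Each $n_v$ is zero or a jump, so $\Omega_{n_v}\cong C_{n_v}=0$, and (\ref{H}) splits by Lemma \ref{lift}. Conversely, suppose that (\ref{H}) splits. Given $n\geq1$, let $m$ be the least jump with $m\geq n$. Then $F_m=F_n$, so $C_n$ is a quotient of $C_m$. But $C_m\cong\Omega_m$, which is zero by Lemma \ref{lift}.
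\end{proof}

\section{An example}\label{ex}

The proof is now complete. In a remark after his theorem, Caputo asks whether $\Omega_n\cong C_n$ holds for all $n$ when $p=2$. Lemma \ref{h90} shows that it does not.

\begin{example}
Let $p=2$, let $i$ be odd and let $F=\Q(\sqrt{-2},\sqrt7)$. This field is nonexceptional because it contains $\sqrt{-2}$. We have
$$L:=F_2=F(\sqrt{-1})=F(\sqrt{-7})=\Q(\mu_8,\sqrt{-7}).$$
We claim that $C_2=0$ and $\Omega_2\neq0$. Write $\pi:Y=\Spec\OO_L[\frac12]\to X$.

We first show that $\Pic(Y)$ has odd order. The field $E=\Q(\mu_8)$ has class number one. The quadratic extension $L/E$ is split at all places dividing $2\infty$, since $-7$ is a square in $\Q_2$, and it is ramified exactly at the two primes above $7$. Put $U=\OO_E[\frac12]^\times$. Chevalley's ambiguous class formula for $S$-class groups (\cite{Gr}, II.6.2.3) reads
$$|\Pic(Y)^{\Gal(L/E)}|=\frac{2\cdot2}{2\,[U:U\cap N_{L/E}L^\times]}.$$
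Let $\zeta$ be a primitive eighth root of unity. At a prime above $7$ the residue field is $\mathbb F_{49}$, and the norm of $1-\zeta$ to $\mathbb F_7$ is $2\pm\sqrt2\in\{5,6\}$, a nonsquare. So $1-\zeta\in U$ is a nonsquare in $\mathbb F_{49}$, and is not a norm from $L$. Thus $\Pic(Y)^{\Gal(L/E)}$ is trivial. It follows that $\Pic(Y)_2=0$, and hence $C_2=0$.

To compute $\Omega_2$, consider the endomorphism
$$\psi(x,y)=(x^2y^{-1},N_{Y/X}\,x)$$
of $\pi_*\Gm\times\Gm$. \'Etale locally it is the map
$$(x_1,x_2,y)\longmapsto(x_1^2/y,\ x_2^2/y,\ x_1x_2),$$
whose matrix of exponents has determinant $4$. So $\psi$ is surjective, and its kernel is $\{(\xi,\xi^{-1},\xi^2):\xi\in\mu_4\}$. An element of $G_F$ which is nontrivial on $L$ interchanges the first two coordinates. Therefore $\ker\psi$ is $\mu_4$ twisted by the character of $L/F$, which is $\mu_4^{\otimes(i+1)}$.

Apply Lemma \ref{kernel}, and Lemma \ref{h90} to the cover $Y\sqcup X$. They identify $\Omega_2$ with the cokernel of $\psi$ on $\Pic(Y)_2\oplus\Pic(X)_2$. As $\Pic(Y)_2=0$, the map $\psi$ is zero there, and $\Omega_2\cong\Pic(X)_2$. This group is nonzero by class field theory, because the quadratic extension $L/F$ is unramified outside $S$ and split at every place of $S$.
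\end{example}

\end{document}
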